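# A one-page proof that the elliptic regular $n$-gon is unstable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ou and Wang proved that the homographic motion of $n\ge3$ equal masses at the vertices of a regular polygon is spectrally unstable for every eccentricity $e\in[0,1)$. We derive this directly from Newton's equations, using one cancellation and the fact that a convex function lies above its tangent. The proof also gives an explicit lower bound for the unstable multiplier, which exceeds $21$ for all $n$ and $e$. A separate short argument, with no numerical integration, shows that the whole essential part is hyperbolic for $n=3,4,5$.

## 1. Statements and earlier work

Label $n\ge3$ bodies of equal mass $m$ by the $n$-th roots of unity $a$. Throughout, $\eta$ runs over the $n$-th roots of unity other than $1$, and $d_\eta=|1-\eta|$. Newton's equations for the positions $q_a\in\mathbb C$ are

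$$
\ddot q_a=m\sum_\eta F(q_{a\eta}-q_a),\qquad F(x)=\frac{x}{|x|^3}.
$$

The polygon $q_a(t)=z(t)a$ is a solution exactly when $z$ solves the Kepler problem

$$
\ddot z=-\lambda\frac{z}{|z|^3},\qquad 
\lambda=m\sum_\eta\frac{1-\eta}{d_\eta^3}=\frac m2\sum_\eta\frac1{d_\eta}.
$$

Let $z$ describe an ellipse of eccentricity $e\in[0,1)$ and period $T$. The resulting motion is the *regular $n$-gon elliptic relative equilibrium*. We write $z=r\zeta$, where $r>0$ and $\zeta=\cos\theta+i\sin\theta$.

The *multipliers* are the eigenvalues of the real-linear time-$T$ map of the linearized equations. The *essential part* of these equations [8] is obtained by discarding translations and perturbations of the Kepler orbit. It consists of the perturbations whose positions and velocities lie in

$$
D=\Big\{\xi\in\mathbb C^n:\ \sum_a\xi_a=\sum_a\bar a\,\xi_a=0\Big\}.
$$

The motion is *spectrally unstable* if some essential multiplier lies off the unit circle, and *hyperbolic* if all of them do. Since $n\geq 3$, the space $D$ contains

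$$
V=\{(wa^2)_a:\ w\in\mathbb C\}.
$$

**Theorem 1.** *For every $n\ge3$ and $e\in[0,1)$, the space $V\times V$ of positions and velocities is invariant under the linearized flow. Its multipliers are $\mu,\mu,\mu^{-1},\mu^{-1}$ for a real number $\mu>1$. In particular, the regular $n$-gon elliptic relative equilibrium is spectrally unstable.*

This is the main theorem of Ou and Wang [11, Theorem 1.3] in full. Their subsystem $\mathcal B_1$ is the flow on $V\times V$, written in periodically moving coordinates. We also prove the following two statements.

**Proposition 2.** *The multiplier in Theorem 1 satisfies*

$$
\mu+\mu^{-1}\ \ge\ 2+\frac{n-2}{n-1}\cdot\frac{4\pi^2}{(1-e^2)^{3/2}}.
$$

*In particular, $\mu>21$.*

**Theorem 3** ([11, Corollary 1.6]). *For $n=3,4,5$ and every $e\in[0,1)$, the motion is hyperbolic.*

### Earlier work

For $e=0$, Moeckel [9] proved instability for all $n\geq3$ and hyperbolicity for $n=3,4,5$. Roberts [12] gave a simple proof of circular instability for $n\ge7$. For arbitrary $e$, hyperbolicity of the triangle is due to Hu, Long and Sun [2], and that of the square to Hu and Ou [3, 4].

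The only earlier proof of Theorem 1 that I know is that of Ou and Wang [11]. They pass to Meyer–Schmidt coordinates by time-dependent symplectic transformations and block-diagonalize the Hessian of the potential. They then apply a theorem of Ou [10], proved by Maslov-type index theory. For the pentagon in Theorem 3, they compare with the linearized Lagrange triangle and use a numerical check of hyperbolicity at ten parameter values.

Two other papers bear on these steps.

* Iturriaga and Maderna [6] work with the linearized equation in the inertial frame. By a Rauch-type comparison theorem they prove hyperbolicity when the Hessian is positive definite on all of $D$, and so recover Ou's theorem on the Lagrange triangle without index theory. Their hypothesis already fails for the square, but we share their point of view.
* Hu and Wu [5] recently determined the stability diagram of the elliptic Lagrange triangle analytically. Their much more extensive analysis can replace the numerical step in the treatment of the pentagon.

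### What is new

The contributions are the proofs of Theorems 1 and 3, and the bound in Proposition 2.

The proof of Theorem 1 is Section 2 alone. It uses the same subspace $V$ as [11], but needs no change of coordinates or time, no block diagonalization, and no index, operator or comparison theory. Its last step is a classical observation of Lyapunov [7], which we prove.

The proof of Theorem 3 exhibits one explicit quadratic form that increases along solutions. It uses no result on the Lagrange triangle. In particular, the auxiliary numerically based region of [11] is not needed, and we do not reprove it.

## 2. Proof of Theorem 1

**Linearization.** Differentiating $F(x)=x(x\bar x)^{-3/2}$ gives

$$
dF_x(h)=-\frac1{2|x|^3}\Big(h+3\,\frac{x}{\bar x}\,\bar h\Big).
$$

For $x=q_{a\eta}-q_a=za(\eta-1)$ we have $|x|=rd_\eta$ and $x/\bar x=-\zeta^2a^2\eta$. The linearized equations are therefore

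$$
\ddot\xi_a=\frac m{2r^3}\sum_\eta
\frac{(\xi_a-\xi_{a\eta})-3\zeta^2a^2\eta\,(\bar\xi_a-\bar\xi_{a\eta})}{d_\eta^3}.
\tag{1}
$$

**The cancellation.** Put $\xi_a=w(t)a^2$. The numerator in (1) becomes

$$
wa^2(1-\eta^2)-3\zeta^2\bar w\,(\eta-\bar\eta).
$$

Since $d_\eta=d_{\bar\eta}$, we may average the terms for $\eta$ and $\bar\eta$. This removes $\eta-\bar\eta$ and replaces $1-\eta^2$ by its real part $2(\operatorname{Im}\eta)^2$. So $\xi$ solves (1) if and only if

$$
\ddot w=\frac{\kappa}{r(t)^3}\,w,\qquad\text{where}\quad
\kappa=m\sum_\eta\frac{(\operatorname{Im}\eta)^2}{d_\eta^3}.
\tag{2}
$$

Here $\kappa>0$, because some $\eta$ is nonreal when $n\ge3$. Thus $V\times V$ is invariant. The flow on it consists of two copies of the real equation (2), one for $\operatorname{Re}w$ and one for $\operatorname{Im}w$.

**Convexity.** Let $\varphi,\psi$ be the real solutions of (2) with $(\varphi,\dot\varphi)(0)=(1,0)$ and $(\psi,\dot\psi)(0)=(0,1)$. Each is strictly convex as long as it is positive, and so stays above its tangent at $0$. Hence both are positive and strictly convex for all $t>0$, which gives $\varphi(T)>1$ and $\dot\psi(T)>1$.

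The time-$T$ map

$$
\begin{pmatrix}\varphi(T)&\psi(T)\\ \dot\varphi(T)&\dot\psi(T)\end{pmatrix}
$$

therefore has trace greater than $2$. Its determinant is $1$, since the Wronskian is constant. Its eigenvalues are thus $\mu$ and $\mu^{-1}$ with $\mu>1$. ∎

**Remark.** In the pulsating coordinate $y=w/r$, with $\theta$ as time, equation (2) becomes

$$
y''=\Big(\frac{1+\kappa}{1+e\cos\theta}-1\Big)y.
$$

This is the equation to which [11] applies Ou's theorem. Its coefficient changes sign when $e>\kappa$, so the usual change of variables conceals the positivity that is evident in (2).

## 3. Proof of Proposition 2

From now on we choose units, axes and orientation so that $\lambda=1$ and

$$
\rho:=\frac1r=1+e\cos\theta,\qquad \dot\theta=\rho^2,\qquad T=\frac{2\pi}{(1-e^2)^{3/2}}.
$$

Then $m=2/\sum_\eta d_\eta^{-1}$. Since $(\operatorname{Im}\eta)^2=d_\eta^2-d_\eta^4/4$, we get

$$
\kappa=2-\frac{\sum_\eta d_\eta}{2\sum_\eta d_\eta^{-1}}.
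\tag{3}
$$

The numbers $d_\eta^2$ and $d_\eta^{-1}$ are oppositely ordered, and $\sum_\eta d_\eta^2=2n$. Chebyshev's sum inequality gives $(n-1)\sum_\eta d_\eta\le 2n\sum_\eta d_\eta^{-1}$. Hence $\kappa\ge (n-2)/(n-1)$.

We showed in Section 2 that $\varphi(t)\ge1$ and $\psi(t)\ge t$ for $t\geq0$. Therefore

$$
\begin{aligned}
\mu+\mu^{-1}=\varphi(T)+\dot\psi(T)
&=2+\kappa\int_0^T\big((T-t)\varphi+\psi\big)\rho^3\,dt\\
&\ge2+\kappa T\int_0^T\rho^3\,dt
=2+\kappa T\int_0^{2\pi}\rho\,d\theta
=2+2\pi\kappa T.
\end{aligned}
$$

This gives the stated bound. The bound is at least $2+2\pi^2>21.7$, so $\mu>21$. ∎

## 4. Proof of Theorem 3

### 4.1. The remaining modes

We use the Fourier decomposition that has been standard for rings since Maxwell (see [9], and [13] for complex notation). Write $\xi_a=\sum_{k\bmod n}w_ka^k$ and set

$$
\alpha_k=\frac m2\sum_\eta\frac{1-\eta^k}{d_\eta^3}.
$$

These numbers are real, with $\alpha_{-k}=\alpha_k$, $\alpha_1=\frac12$ and $\alpha_2=\kappa$. The term $w_ka^k$ contributes

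$$
w_ka^k(1-\eta^k)-3\zeta^2\bar w_k\,a^{2-k}(\eta-\eta^{1-k})
$$

to the numerator in (1). So (1) is equivalent to

$$
\ddot w_k=\rho^3\Big(\alpha_kw_k-3\big(\alpha_{k-1}-\tfrac12\big)\zeta^2\bar w_{2-k}\Big),
\qquad k\bmod n.
$$

The coupling vanishes for $k=0$ and $k=2$, and mode $1$ is coupled only to itself. The essential part, given by $w_0=w_1=0$, is thus indeed invariant.

Mode $2$ is covered by Theorem 1, which settles $n=3$. For $n=4,5$ only $u=w_3$ and $v=w_{-1}$ remain. They satisfy

$$
\ddot u=\rho^3\big(\alpha u-\beta\zeta^2\bar v\big),\qquad
\ddot v=\rho^3\big(\tfrac12v-\beta\zeta^2\bar u\big),
\tag{4}
$$

where $\alpha=\alpha_3$ and $\beta=3(\kappa-\frac12)$. For $n=4$ the two modes coincide, and we have the restriction of (4) to the invariant subspace $u=v$.

### 4.2. A small primitive of the coupling

The coupling coefficient $\rho^3\zeta^2$ has mean zero. We will integrate it by parts using the following primitive.

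**Lemma 4.** *There is a smooth $T$-periodic complex function $b$ with $\dot b=\rho^3\zeta^2$ and $|b|^2\le\frac49\rho^3$.*

*Proof.* Take $b=P/(6i)$, where

$$
P=e\zeta^3+3\zeta^2+3e\zeta+e^4
$$

and $e$ is still the eccentricity. Then $dP/d\theta=6i\rho\zeta^2$, so $\dot b=\rho^3\zeta^2$.

It remains to show that $|P|^2\le16\rho^3$. With $x=e\cos\theta=\rho-1$ and $\varepsilon=1-e^2$,

$$
\begin{aligned}
|P|^2&=9+10e^2+e^8+(24e+6e^5)\cos\theta+6(e^2+e^4)\cos2\theta+2e^5\cos3\theta\\
&=9+4e^2-6e^4+e^8+24x+12(1+e^2)x^2+8e^2x^3\\
&=8(1-\varepsilon)\rho^3+12\varepsilon\rho^2-(4-\varepsilon)\varepsilon^3.
\end{aligned}
$$

Consequently,

$$
16\rho^3-|P|^2=4(\rho-\varepsilon)^2(2\rho+\varepsilon)+\varepsilon(8\rho^3-\varepsilon^3).
$$

This is nonnegative because $2\rho\ge2(1-e)\ge\varepsilon>0$. ∎

### 4.3. An increasing quadratic form

Detecting hyperbolicity by an increasing indefinite quadratic form is a classical method; see [1].

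**Lemma 5.** *Suppose that, for some real $s$, the quadratic form*

$$
Q(x,y)=\big(\alpha-\tfrac49s^2\big)x^2-2|\beta-s|\,xy+\big(\tfrac12-\tfrac49s^2\big)y^2
$$

*is positive definite. Then (4) has no multiplier on the unit circle, for any $e\in[0,1)$.*

*Proof.* Consider the $T$-periodic real quadratic form

$$
L_t=\operatorname{Re}\big(\bar u\dot u+\bar v\dot v+2s\,b(t)\,\bar u\bar v\big)
$$

on the phase space $\mathbb C^4=\mathbb R^8$. Along a nonzero solution of (4), Lemma 4 gives

$$
\begin{aligned}
\frac{d}{dt}L_t
&=|\dot u+sb\bar v|^2+|\dot v+sb\bar u|^2-s^2|b|^2\big(|u|^2+|v|^2\big)\\
&\qquad+\rho^3\Big(\alpha|u|^2+\tfrac12|v|^2-2(\beta-s)\operatorname{Re}(\zeta^2\bar u\bar v)\Big)\\
&\ge|\dot u+sb\bar v|^2+|\dot v+sb\bar u|^2+\rho^3Q(|u|,|v|)\ >\ 0.
\end{aligned}
$$

So the time-$T$ map $M$ satisfies $L_0(MX)>L_0(X)$ for every nonzero $X\in\mathbb R^8$.

Suppose that $M$ has an eigenvalue $\cos\tau+i\sin\tau$. The real and imaginary parts of an eigenvector are vectors $X,Y\in\mathbb R^8$, not both zero, with

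$$
MX=X\cos\tau-Y\sin\tau,\qquad MY=X\sin\tau+Y\cos\tau.
$$

Then $L_0(MX)+L_0(MY)=L_0(X)+L_0(Y)$, a contradiction. ∎

### 4.4. The square and the pentagon

**For $n=4$**, the distances $d_\eta$ are $\sqrt2,2,\sqrt2$, so (3) gives

$$
\kappa=1-\frac1{1+2\sqrt2}\in\big(\tfrac12,\tfrac34\big).
$$

Thus $0<\beta<\frac34$, and $\alpha=\alpha_{-1}=\frac12$. For $s=\beta$, the form $Q=(\frac12-\frac49\beta^2)(x^2+y^2)$ is positive definite.

**For $n=5$**, the distances are $2\sin\frac\pi5$ and $2\sin\frac{2\pi}5$, each occurring twice. The product of these two numbers is $\sqrt5$, so (3) gives

$$
\alpha=\alpha_{-2}=\kappa=2-\frac{\sqrt5}2\in(0.88,\ 0.883).
$$

Thus $1<\beta<1.15$. For $s=1$, both diagonal coefficients of $Q$ are positive, and

$$
\big(\alpha-\tfrac49\big)\big(\tfrac12-\tfrac49\big)>\frac{0.43}{18}>0.15^2>(\beta-1)^2.
$$

So $Q$ is again positive definite.

In both cases Lemma 5 applies. Together with Theorem 1, it shows that no essential multiplier lies on the unit circle. ∎
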